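# Parameters for covering groups by evaluating lifted cocharacters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Weissman's parameterization theorems for Brylinski–Deligne covers. The central one, the Langlands correspondence for sharp covers of split tori, reduces to the formula $p_\chi(d,a)=\chi(d(a))$, where $d$ is a lift of a cocharacter. The formula involves no choices and treats the local, integral and global cases at once. The same method handles spherical representations of quasisplit groups and the real cases. The discrete series statement needs a correction for some groups that are not simply connected, and we determine it exactly.

## 1. Results

Let $R$ be a local field $F$, the ring of integers $\mathcal O$ of a nonarchimedean local field $F$, or a global field $F$. Let $\bar R$ be its maximal connected ind-étale extension, $\Gamma$ the Galois group, and $\mathcal W$ the Weil group. For $R=\mathcal O$, the group $\mathcal W$ is generated by the Frobenius $\mathrm{Fr}$. Assume that $n$ is invertible in $R$ and that $R$ contains all $n$-th roots of unity. Fix $\epsilon:\mu_n\hookrightarrow\mathbb C^\times$.

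Let $G$ be a quasisplit reductive group over $R$. Let $T$ be a maximal torus of a Borel subgroup, with characters $X$, cocharacters $Y$ and Weyl group $W$. Let $G'$ be a central extension of $G$ by $K_2$, with quadratic form $Q$ and bilinear form $B$. As in [We1, Assumption 3.1], $Q$ is even if $n$ is odd. Put
$$b_y=B(y,\cdot)\in X,\qquad \Lambda=\{y\in Y:b_y\in nX\},\qquad \Lambda^*=\operatorname{Hom}(\Lambda,\mathbb Z),\qquad n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))}.$$
The dual group $G^\vee$ has maximal torus $T^\vee=\operatorname{Hom}(\Lambda,\mathbb C^\times)$, roots $\tilde\alpha^\vee=n_\alpha\alpha^\vee$ and coroots $\tilde\alpha=\alpha/n_\alpha$. A cover of a torus is *sharp* if $\Lambda=Y$.

Write $\Pi(G')$ for the set of irreducible $\epsilon$-genuine representations of the associated $n$-fold cover. They are admissible, spherical or automorphic, according to the three cases of $R$. Write $\Phi(G')$ for the set of $G^\vee$-classes of Weil parameters with values in Weissman's L-group ${}^LG$.

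**Theorem A (split tori).** For sharp covers of split tori there are bijections $\Pi(T')\to\Phi(T')$ compatible with:

- twisting by characters, through class field theory;
- all homomorphisms $T_1'\to T_2'$ that are the identity on $K_2$;
- Baer sums;
- the base changes $\mathcal O\to F$ and $F\to F_v$.

For an arbitrary cover of a split torus they induce an injection $\Pi(T')\to\Phi(T')$, which is bijective if $R=\mathcal O$.

In particular, the bijections form a natural isomorphism of additive functors that commutes with pullback, as in [We1].

**Theorem B (spherical representations).** If $R=\mathcal O$, the Satake isomorphism and Theorem A give a bijection $\Pi(G')\to\Phi(G')$.

Now take $R=\mathbb R$ and $n=2$. Let $G$ be either an anisotropic torus $S$, or semisimple with an anisotropic maximal torus $S$. Identify the lattices of $S$ and $T$ by conjugation over $\mathbb C$. The genuine characters of the cover of $S(\mathbb R)$ form a coset $\kappa+X\subset\frac12X$. Put
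$$\rho=\tfrac12\sum_{\alpha>0}\alpha,\qquad \delta=\tfrac12\sum_{\alpha>0,\ Q(\alpha^\vee)\equiv2\ (4)}\alpha .$$
A parameter is *discrete* if its image lies in no proper parabolic subgroup.

**Theorem C (real groups).** Every discrete parameter is conjugate to one that is $z\mapsto(z/\bar z)^\xi$ on $\mathbb C^\times$. This identifies the classes of discrete parameters with the $W$-orbits of regular $\xi\in\kappa+\rho+\delta+\Lambda^*$. Consequently:

1. For a sharp cover of $G=S$, we have $\Pi(S')=\kappa+X\cong\Phi(S')$.
2. If $G$ is semisimple and $\delta\in\Lambda^*$, there is a unique map from genuine discrete series to discrete parameters that preserves infinitesimal characters, and it is finite-to-one. This applies whenever $G$ is simply connected.
3. If $\delta\notin\Lambda^*$, no such map exists. This case occurs.

### Previous work and what is new

Theorems A, B and C(1) are due to Weissman [We1, §§9–17]. He states the semisimple case of Theorem C without $\delta$ [We1, §18]. By (3), that statement is false in general, and we prove it in exactly the cases where it holds. References to [We1] are to the July 2015 version; I have not compared later versions.

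Weissman proves Theorem A through three intermediate natural isomorphisms. He chooses a cocycle and a basis, computes a change of basis on both sides, and checks naturality on generating morphisms. He then repeats the construction integrally and globally.

The most elementary earlier treatment I know is that of Gan and Gao [GG], combined with the comparison of L-groups in [We2]. It works with cocycles attached to bisectors of $Q$ and is confined to split groups. Shi and Zhao [SZ] prove a local correspondence for all sharp tori, using the L-group of an étale cover and higher algebra.

The present proof rests on two observations.

- Elements of the second Brylinski–Deligne invariant can be *evaluated* at points. This gives the correspondence without a cocycle or a basis, so all its compatibilities can be read off from the formula.
- The description of the L-group by characters, known for split groups [GG, We2], holds for quasisplit groups and has a proof of a few lines. Weyl equivariance then follows from one identity, with no relative roots. The same identity settles the real case.

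We use the definitions of [We1] and none of its parameterization lemmas. Besides standard structure theory, the outside inputs are Brylinski–Deligne theory, class field theory, the Satake isomorphism and Harish-Chandra's classification. All of these are inputs to [We1] too.

## 2. Lifted cocharacters

Suppose first that $T$ is split, and let $t$ be the coordinate on $\mathbb G_m$. We use three basic facts from [BD, §3]; see [We3] for $R=\mathcal O$.

- **(K1)** The map $c\mapsto\{t,c\}$ identifies $R^\times$ with the sections of $K_2$ over $\mathbb G_m$ that are trivial at $t=1$.
- **(K2)** The pullback of $T'$ along $y\in Y$ is isomorphic to $\mathbb G_m\times K_2$ with cocycle $\{a,b\}^{Q(y)}$.
- **(K3)** Lifts of $y(a)$ and $y'(b)$ have commutator $\{a,b\}^{B(y,y')}$.

A *lifted cocharacter* is a map of sheaves of sets $d:\mathbb G_m\to T'$ with $d(1)=1$ whose projection to $T$ is a cocharacter $y_d$. Under pointwise multiplication these form an extension of $Y$ by $R^\times$, by (K1) and (K2). This is the second invariant of [BD, §3.10]: by (K1), normalizing at $t=1$ is the same as pushing out along the residue map.

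In the model (K2), every lift of $y$ has the form $a\mapsto(a,\{a,c\})$. Hence
$$c(a)=\{a,c\}\quad(c\in R^\times),\qquad d(a)\,d(b)=\{a,b\}^{Q(y_d)}\,d(ab).\tag{1}$$
By (K3), conjugation by $u\in T(R)$ is given by
$${}^u d=b_{y_d}(u)^{-1}\,d.\tag{2}$$

For general $T$, let $E$ be the group of lifted cocharacters over $\bar R$ with $y_d\in\Lambda$. It is a $\Gamma$-equivariant extension of $\Lambda$ by $\bar R^\times$. It is commutative by (K3), because $\{t,t\}=\{t,-1\}$ and $B$ is even on $\Lambda$. The subgroup $E^\Gamma$ consists of the lifts defined over $R$, and is an extension of $\Lambda^\Gamma$ by $R^\times$.

## 3. The L-group of a torus

We recall Weissman's definition. An *$n$-th root* of $E$ is a commutative extension $E'$ of $\Lambda$ by $\bar R^\times$, together with a homomorphism $\pi:E'\to E$ over $\Lambda$ that is the $n$-th power on $\bar R^\times$. Thus $\pi$ is onto, with kernel $\mu_n$. Since $\Lambda$ is free, $n$-th roots exist and are all isomorphic. Passing to torsors of splittings identifies them with the objects of the gerbe $\sqrt[n]{\operatorname{Spl}(E)}$ of [We1, §3.1].

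The fundamental group of this gerbe at $E'$ consists of the pairs $(\theta,\gamma)$, where $\gamma\in\Gamma$ and $\theta$ is an automorphism of $E'$ inducing $\gamma^{-1}$ on both $\bar R^\times$ and $E$. The product is
$$(\theta_1,\gamma_1)(\theta_2,\gamma_2)=(\theta_2\theta_1,\gamma_1\gamma_2).$$
These conventions are spelled out in [We2, §1.2]. The group is an extension of $\Gamma$ by $\operatorname{Hom}(\Lambda,\mu_n)$. Let $P$ be its pushout to $T^\vee$ along $\epsilon$.

By definition, ${}^LT$ is the Baer sum of $P$ and the *metaGalois twist*. The latter is the $\mu_2$-extension of $\Gamma$ given by the quadratic Hilbert symbol, pushed out along the map sending $-1$ to the element $y\mapsto e^{2\pi iQ(y)/n}$ of $T^\vee$. It is trivial for odd $n$.

Choose a character $\lambda:E'\to\mathbb C^\times$ extending $\epsilon$. Define a character $k_\gamma$ of $\bar R^\times$ by $k_\gamma(x^n)=\lambda(\gamma^{-1}x/x)$.

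**Lemma 1.** There is an isomorphism of extensions
$$P\cong\{(f,\gamma)\in\operatorname{Hom}(E,\mathbb C^\times)\rtimes\Gamma:\ f|_{\bar R^\times}=k_\gamma\}.$$
If $T$ is split, restricting $f$ gives
$$P\cong\{(f,\gamma)\in\operatorname{Hom}(E^\Gamma,\mathbb C^\times)\times\Gamma:\ f(c)=\epsilon(\gamma^{-1}\sqrt[n]c/\sqrt[n]c)\ \text{ for }c\in R^\times\}.$$
The second isomorphism is independent of choices and is compatible with homomorphisms of sharp covers, Baer sums and base change.

*Proof.* Put $f_\theta(\pi x)=\lambda(\theta x/x)$. This is well defined because $\theta$ fixes $\mu_n$, and it restricts to $k_\gamma$. The identity
$$\theta_2\theta_1x/x=(\theta_1x/x)\,(\theta_2\theta_1x/\theta_1x)$$
shows that $(\theta,\gamma)\mapsto(f_\theta,\gamma)$ is a homomorphism. On $\operatorname{Hom}(\Lambda,\mu_n)$ it is $\epsilon$. It therefore induces a map of extensions of $\Gamma$ by $T^\vee$, and any such map is an isomorphism. For split $T$, restriction to $E^\Gamma$ is again such a map.

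If $\pi x\in E^\Gamma$, then $\theta x/x\in\mu_n$, so
$$f_\theta(\pi x)=\epsilon(\theta x/x).$$
This expression does not involve $\lambda$. It is preserved by isomorphisms, pullbacks and base changes of $n$-th roots, and is multiplicative in Baer sums. ∎

In the split case the topology of $P$ is that of pointwise convergence in $f$. Indeed, $P$ is topologized by the sections over open subgroups of $\Gamma$ that come from defining $E'$ over a finite extension. Near $1$, such a section fixes any finitely many given elements of $E'$.

## 4. Proof of Theorem A

In the local, integral and global cases respectively, put
$$(I,I_0)=(F^\times,1),\qquad(F^\times,\mathcal O^\times),\qquad(\mathbb A^\times,F^\times).$$
Let $(a,b)$ be the $n$-th Hilbert symbol on $I$, composed with $\epsilon$. It is trivial on $I_0\times R^\times$. Class field theory gives $\operatorname{rec}:\mathcal W^{\rm ab}\cong I/I_0$. In the normalization of [We1],
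$$(\operatorname{rec}w,c)=\epsilon(w^{-1}\sqrt[n]c/\sqrt[n]c)\qquad(c\in R^\times).$$

Let $T'$ be a sharp cover of a split torus.

**Representations.** The cover $\tilde T$ of $Y\otimes I$ is commutative, by (K3). The subgroup $Y\otimes I_0$ lifts canonically to a closed subgroup $T_0$, which in the integral and global cases is the image of $T'(R)$. So $\Pi(T')$ is the set of genuine characters of $\tilde T/T_0$. By Pontryagin duality it is nonempty. Hence it is a torsor under the group of continuous characters
$$H=\operatorname{Hom}(Y\otimes(I/I_0),\mathbb C^\times)=\operatorname{Hom}(\mathcal W,T^\vee).$$

**Parameters.** Since $n\mid 2Q(y)$, the metaGalois twist is given by the symmetric cocycle $y\mapsto(a,b)^{Q(y)}=\pm1$ on $I$, split trivially over $I_0$. Let $L$ be the commutative group of pairs $(f,a)\in\operatorname{Hom}(E^\Gamma,\mathbb C^\times)\times I$ with $f(c)=(a,c)$ for $c\in R^\times$, under the product
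$$(f,a)(f',b)=\bigl(ff'\cdot(a,b)^Q,\ ab\bigr).$$
By Lemma 1, the pullback of ${}^LT$ to $\mathcal W$ is the pullback of $L/(1\times I_0)$ along $\operatorname{rec}$.

A parameter is therefore a continuous homomorphism $a\mapsto(p(\cdot,a),a)$ from $I$ to $L$ that sends $I_0$ into $1\times I_0$. Explicitly, it is a function $p:E^\Gamma\times I\to\mathbb C^\times$, continuous in the second variable, such that
$$\begin{aligned}p(dd',a)&=p(d,a)\,p(d',a),& p(c,a)&=(a,c)&&(c\in R^\times),\\ p(d,ab)&=p(d,a)\,p(d,b)\,(a,b)^{Q(y_d)},\quad& p(d,a)&=1&&(a\in I_0).\end{aligned}\tag{3}$$

**The correspondence.** Evaluate $d\in E^\Gamma$ at $a\in I$, place by place in the global case. This gives $d(a)\in\tilde T$, which is continuous in $a$ by (K2). For $\chi\in\Pi(T')$ define
$$\boxed{\,p_\chi(d,a)=\chi(d(a)).\,}$$
The first condition in (3) holds because lifted cocharacters multiply pointwise. The next two are (1). The last holds because $d(a)\in T_0$ for $a\in I_0$. So $p_\chi$ is a parameter.

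Twisting $\chi$ by an element of $H$ multiplies $p_\chi$ by the same element, and any two parameters differ by a unique element of $H$. Hence $\chi\mapsto p_\chi$ is a bijection compatible with twisting.

For a homomorphism $\iota:T_1'\to T_2'$ we have
$$p_{\chi\circ\iota}(d,a)=p_\chi(\iota\circ d,a).$$
A lifted cocharacter of a Baer sum is represented by a pair $(d_1,d_2)$, and
$$p_{\chi_1\chi_2}((d_1,d_2),a)=p_{\chi_1}(d_1,a)\,p_{\chi_2}(d_2,a).$$
Finally, evaluation commutes with base change. By the last assertion of Lemma 1, these are the remaining compatibilities. This proves the theorem for sharp covers.

**Arbitrary covers.** Let $T_\Lambda$ be the torus with cocharacter lattice $\Lambda$. The pulled-back cover $T'_\Lambda$ is sharp and has the same L-group as $T'$. Pulling back central characters gives a map $\Pi(T')\to\Pi(T'_\Lambda)$.

Over a local field, choose bases $(y_i)$ and $(y'_i)$ of $Y$ with $B(y_i,y'_j)=0$ for $i\ne j$. Put $n_i=n/\gcd(n,B(y_i,y'_i))$, so that the $n_iy_i$ form a basis of $\Lambda$. By (K3) and the nondegeneracy of the Hilbert symbol, a lift of $\prod y_i(a_i)$ is central exactly when each $a_i$ is an $n_i$-th power. So the centre of $\tilde T$ is the image of $\tilde T_\Lambda$, and has finite index.

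An irreducible genuine representation is thus finite-dimensional. Its trace vanishes off the centre, because commutators lie in $\mu_n$. It is therefore determined by its central character, which proves injectivity. Global injectivity follows, since an automorphic representation is determined by its local components. The integral statement is the case $G=T$ of §6. ∎

## 5. The Weyl group

Return to quasisplit $G$ and fix a $\Gamma$-stable pinning $(e_\alpha)$. For a generator $e$ of a simple root group, let $\nu(e)=ee^-e$ be the usual representative of the reflection. Tits's representative $\dot w$ of $w\in W$ is the product of the $\nu(e_\alpha)$ along any reduced word. It is $\Gamma$-fixed when $w$ is. The longest element satisfies $\dot w_0^2=(2\rho^\vee)(-1)$, where $2\rho^\vee$ is the sum of the positive coroots.

Root groups lift uniquely to $G'$, so $\nu(e)$ has a canonical lift $\tilde\nu(e)$ [BD, §11]. By uniqueness, ${}^u\tilde\nu(e)=\tilde\nu(\alpha(u)e)$ for points $u$ of $T$. The lifted coroot
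$$h_\alpha(t)=\tilde\nu(te_\alpha)\,\tilde\nu(e_\alpha)^{-1}$$
is the element written $[e_\alpha]$ in [We1].

Let $\Lambda_0\subset\Lambda$ be spanned by the $\tilde\alpha^\vee$. Define a $\Gamma$-equivariant homomorphism $s:\Lambda_0\to E$ on simple roots by
$$s(\tilde\alpha^\vee)(t)=h_\alpha(t^{n_\alpha}).$$
By (1), $s(\tilde\alpha^\vee)=(-1)^{Q(\alpha^\vee)n_\alpha(n_\alpha-1)/2}h_\alpha^{n_\alpha}$. So $s$ is the splitting of [We1, §3.3].

**Lemma 2.** For $w\in W$ and $d\in E$ we have ${}^{\dot w}d=d\cdot s(wy_d-y_d)$.

*Proof.* The formula is stable under composition, so take $\dot w=\nu(e_\alpha)$. For $\tilde u\in T'$ over $u$,
$$\tilde u^{-1}\,\tilde\nu(e_\alpha)\,\tilde u\,\tilde\nu(e_\alpha)^{-1}=h_\alpha(\alpha(u)^{-1}).$$
Take $\tilde u=d(t)$ and put $m=\langle\tilde\alpha,y_d\rangle$. The right side becomes $h_\alpha(t^{-mn_\alpha})$. Since $n_\alpha Q(\alpha^\vee)$ is even, (1) shows that $h_\alpha$ is multiplicative on powers of $t^{n_\alpha}$. So the right side is $s(-m\tilde\alpha^\vee)(t)$. ∎

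Weissman's gerbe for $G$ classifies $n$-th roots whose restriction to $\Lambda_0$ is identified with a fixed "Whittaker" object. The pinning trivializes his Whittaker torsor. It thereby identifies that object with
$$\bar R^\times\times\Lambda_0,\qquad(x,y)\mapsto x^ns(y),$$
carrying its obvious Galois action. A base point is thus given by an $E'$ together with a lift $s':\Lambda_0\to E'$ of $s$. The fundamental group is the subgroup $P_Z\subset P$ of elements that restrict over $\Lambda_0$ to the obvious Galois action.

Choose $\lambda$ trivial on $s'(\Lambda_0)$, which is possible because $\mathbb C^\times$ is divisible. Then the obvious action has $f_\theta\circ s=1$. Applying Lemma 1 over $\Lambda_0$ gives
$$P_Z=\{(f,\gamma)\in P:\ f\circ s=1\}.\tag{4}$$
Adding the metaGalois twist gives a subgroup ${}^LZ\subset{}^LT$, which is an extension of $\Gamma$ by the centre $Z^\vee$ of $G^\vee$. By definition
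$${}^LG=(G^\vee\rtimes{}^LZ)/Z^\vee\ \supset\ T^\vee\cdot{}^LZ={}^LT,$$
where ${}^LZ$ acts through the pinned action of $\Gamma$.

## 6. Proof of Theorem B

We use two published results.

- *Satake isomorphism* ([Li, Proposition 3.2.5]; see also [Mc]). The genuine spherical Hecke algebra of $\tilde G$ is isomorphic to the $W^\Gamma$-invariants in that of $\tilde T$. Here $W^\Gamma$ acts through representatives in $G(\mathcal O)$.
- *Twisted conjugacy* [Bo, Lemmas 6.4, 6.5]. The map $v\mapsto v\rtimes\mathrm{Fr}$ on $T^\vee$ induces a bijection from $\operatorname{Hom}(\Lambda^\Gamma,\mathbb C^\times)/W^\Gamma$ to the semisimple $G^\vee$-classes in $G^\vee\rtimes\mathrm{Fr}$.

Let $A$ be the split torus with cocharacter lattice $\Lambda^\Gamma$. The pulled-back cover $A'$ is sharp. Let $\varpi$ be a uniformizer and $\mathbb F_q$ the residue field.

We have $T(F)=Y^\Gamma(\varpi)\times T(\mathcal O)$. The double coset of $y(\varpi)$ supports a genuine $T(\mathcal O)$-bi-invariant function exactly when its lifts commute with $T(\mathcal O)$. By (2) and the formula for the tame symbol, this means that $\frac{q-1}{n}b_y$ is trivial on $T(\mathbb F_q)$.

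The characters trivial on $T(\mathbb F_q)$ form the image of the Lang map on $X$. That map is injective on $X\otimes\mathbb Q$. It sends the $\Gamma$-fixed vector $b_y/n$ to $\frac{q-1}{n}b_y$. So the condition is $b_y/n\in X$, that is, $y\in\Lambda$.

The Hecke algebra of $\tilde T$ is therefore the genuine group algebra of the commutative group $\tilde A/A(\mathcal O)$. The Satake isomorphism now gives
$$\Pi(G')\cong\Pi(A')/W^\Gamma.$$

Choose $\zeta\in{}^LZ$ over $\mathrm{Fr}$. Restriction to $E^\Gamma$ maps ${}^LT$ to ${}^LA$. By Theorem A, the image of $\zeta$ is the parameter of a character $\chi_\zeta\in\Pi(A')$. By Lemma 2 and (4), that image is fixed by $\dot w$ for every $w\in W^\Gamma$. By the functoriality in Theorem A, $\chi_\zeta$ is $W^\Gamma$-invariant.

Twisting $\chi_\zeta$ thus identifies $\Pi(A')/W^\Gamma$ with $\operatorname{Hom}(\Lambda^\Gamma,\mathbb C^\times)/W^\Gamma$. By twisted conjugacy, this is the set of semisimple classes in $G^\vee\zeta$, which is $\Phi(G')$.

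The resulting bijection sends the twist $v\chi_\zeta$ to $v\zeta$, for $v\in T^\vee$. It is independent of $\zeta$, because $\chi_{z\zeta}=z\chi_\zeta$ for $z\in Z^\vee$. ∎

## 7. Proof of Theorem C

Let $\sigma$ be complex conjugation, and write $\mathcal W=\mathbb C^\times\sqcup\mathbb C^\times j$. We use two published results.

- [BD, §§12.6–12.7]. If $d$ lifts a cocharacter $y$ of $S$ and $\sigma_S$ is the Galois action for $S$, then
$$e^{2\pi i\langle\kappa,y\rangle}=(-1)^{Q(y)}\operatorname{sgn}(d\cdot\sigma_Sd).\tag{5}$$
- *Harish-Chandra* (see [AS]). The infinitesimal characters of the genuine discrete series are the $W$-orbits of the regular elements of $\kappa+\rho+X$. Each occurs finitely often.

Write $S=g_0Tg_0^{-1}$ and $m=g_0^{-1}\sigma(g_0)$. Transported to $T$, the action $\sigma_S$ becomes $d\mapsto{}^m(\sigma d)$. It is $-1$ on $Y$, while $\sigma$ preserves the positive roots. So $w_0\sigma=-1$ and $m=u\dot w_0$ with $u\in T(\mathbb C)$. Fix $\zeta\in{}^LZ$ over $\sigma$.

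**Step 1: the discrete parameters.** This is Langlands' argument; compare [Bo, §10.5]. Let $\phi$ be discrete. The centralizer $M$ of $\phi(\mathbb C^\times)$ in $G^\vee$ is a Levi subgroup, and $g=\phi(j)$ acts on it as an involution.

A nontrivial cocharacter of $M$ fixed by $g$ would be noncentral in $G^\vee$, and would define a proper parabolic subgroup containing the image of $\phi$. So the reductive group $M^g$ is finite. Then $g$ acts as $-1$ on $\operatorname{Lie}M$, which forces $M$ to be a torus.

After conjugation, $M=T^\vee$ and $g$ inverts $T^\vee$. Hence $\phi(z)=(z/\bar z)^\xi$ with $\xi\in\frac12\Lambda^*$ regular. Conversely, a parameter of this shape is discrete. Indeed, a parabolic subgroup containing its image contains $T^\vee$, and its set of roots is stable under $-1$.

Let $v_0\in G^\vee$ be Tits's representative of $w_0$. The elements of $G^\vee\zeta$ that invert $T^\vee$ form the coset $T^\vee v_0\zeta$. They are all $T^\vee$-conjugate, since $vgv^{-1}=v^2g$ for $v\in T^\vee$. Their common square is
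$$v_0^2\zeta^2=e^{2\pi i\tilde\rho}\zeta^2\in Z^\vee,\qquad\tilde\rho=\tfrac12\sum_{\alpha>0}\tilde\alpha.$$
The only remaining condition on $\phi$ is $g^2=\phi(-1)$. So the classes of discrete parameters correspond to the $W$-orbits of regular $\xi\in\frac12\Lambda^*$ with
$$e^{2\pi i\xi}=e^{2\pi i\tilde\rho}\,\zeta^2.\tag{6}$$

**Step 2: computing $\zeta^2$.** Represent $\zeta$ by an element $(f,\sigma)\in P_Z$ and a lift of $\sigma$ to the metaGalois group. That lift has square $(-1,-1)=-1$. So for $d\in E$ over $y$,
$$\zeta^2(y)=(-1)^{Q(y)}f(d\cdot\sigma d).$$
Put $x=b_y/2\in X$. Lemma 2 and (2) give
$$d\cdot\sigma_Sd=x(u)^2\cdot d\cdot\sigma d\cdot s(-y-\sigma y).$$
The relation $m\sigma(m)=1$ reads $u\cdot w_0\sigma(u)\cdot\dot w_0^2=1$. Applying $x$ gives $x(u)/\overline{x(u)}=(-1)^{\langle x,2\rho^\vee\rangle}$. Thus $x(u)^2$ is real and has this sign.

Now apply $f$, which is $\operatorname{sgn}$ on $\mathbb R^\times$ and trivial on $s(\Lambda_0)$. Using (5), we get
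$$\zeta^2(y)=e^{2\pi i\langle\kappa,y\rangle}\,(-1)^{\langle x,2\rho^\vee\rangle}.$$
Weyl invariance of $Q$ gives $B(y,\alpha^\vee)=Q(\alpha^\vee)\langle\alpha,y\rangle$. So (6) becomes
$$\xi\in\kappa+\sum_{\alpha>0}\Bigl(\tfrac12\tilde\alpha+\tfrac14Q(\alpha^\vee)\,\alpha\Bigr)+\Lambda^*.$$
Here $\tilde\alpha=\alpha/2$ if $Q(\alpha^\vee)$ is odd, and $\tilde\alpha=\alpha$ otherwise. Modulo $\mathbb Z\tilde\alpha\subset\Lambda^*$, the summand is $\alpha/2$, with an extra $\alpha/2$ exactly when $Q(\alpha^\vee)\equiv2\pmod4$. The coset is therefore $\kappa+\rho+\delta+\Lambda^*$, as claimed.

**Step 3: consequences.** Part (1) is the case with no roots.

The coset just found is $W$-stable, because the right side of (6) is central. It contains $\kappa+\rho+X$ if $\delta\in\Lambda^*$, and is disjoint from it otherwise. Harish-Chandra's theorem now gives the map in (2) and its nonexistence in (3).

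A simple reflection $s_\beta$ preserves $Q$ and permutes the positive roots other than $\beta$. Hence $\langle\delta,\beta^\vee\rangle\in\{0,1\}$. So $\delta\in X\subset\Lambda^*$ when $G$ is simply connected.

It remains to show that case (3) occurs. Let $Y$ be generated by the coroot lattice of $\mathrm{SL}_2\times\mathrm{SU}(4,4)$ and the coweight
$$y=\bigl(\tfrac12,-\tfrac12;\ \tfrac34,\tfrac34,-\tfrac14,-\tfrac14,-\tfrac14,-\tfrac14,-\tfrac14,-\tfrac14\bigr).$$
Since $|y|^2=2$, this is an even lattice. It is stable under $W$, hence under $\sigma=-w_0$. So it defines a quasisplit central quotient $G$ with an anisotropic maximal torus.

By the classification and Galois descent of [BD, Theorem 7.2], $G_{\mathbb C}$ has an extension with form $|\cdot|^2/2$, and the Baer sum of that extension with its complex conjugate descends to $\mathbb R$. The descended extension has $Q=|\cdot|^2$. Then $\Lambda=Y$, and $Q(\alpha^\vee)=2$ for every root, so $\delta=\rho$. But $\langle2\rho,y\rangle=1+12$ is odd. Hence $\delta\notin\Lambda^*$. ∎
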